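\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\pf}[1]{\par\noindent{\bf\em #1.}\quad}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\def \Z {\mathbb{Z}}
\def \Q {\mathbb{Q}}
\def \G {{\cal G}}
\def \K {{\cal K}}
\def \X {{\cal X}}
\def \supp {{\rm supp}}

\begin{document}

\title{\bf The Graver Complexity of Matrices and Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article determines, up to a logarithmic factor in the exponent, the Graver complexity of every graph, every digraph, and every integer matrix whose Graver basis has bounded entries. For such a matrix with $t$ columns we prove $2^{\Omega(\delta)}\leq g(A)\leq (2t)^{O(\delta+1)}$, where $\delta$ measures how far the Graver basis is from the constraint matrix of a matching problem. On a minor-closed class of digraphs the Graver complexity is either polynomial or exponential. We also show that exponential Graver complexity makes the bounded multicommodity transshipment problem NP-hard, while over simple $3$-connected digraphs of bounded $\delta$ this problem is solvable in randomized polynomial time.
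\vskip.2cm
\noindent
{\em keywords:} Graver basis, Graver complexity, $n$-fold integer programming, multicommodity flow, matching, matroid, computational complexity.
\end{abstract}

\section{Introduction}

This article determines the Graver complexity of all graphs and digraphs, and more generally of all integer matrices whose Graver bases have bounded entries, up to a logarithmic factor in the exponent. There turns out to be only one reason for the Graver complexity to be small: the Graver basis is, apart from a few rows, the constraint matrix of a matching problem.

We first recall the notions involved and the earlier work, and then define the parameter in which our results are stated.

Let $A$ be an integer matrix with $t$ linearly dependent columns, indexed by a set $E$. Write $u\sqsubseteq v$ if $u_ev_e\geq0$ and $|u_e|\leq|v_e|$ for all $e$. The {\em Graver basis} $\G(A)$ consists of the $\sqsubseteq$-minimal nonzero integer vectors in the kernel of $A$. The {\em $n$-fold product} $A^{(n)}$ is the matrix of the system
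$$x^1+\cdots+x^n\ =\ a^0\,,\qquad Ax^k\ =\ a^k\,,\quad k=1,\dots,n\ .$$
The {\em Graver complexity} $g(A)$ is the largest number of nonzero blocks $x^k$ in an element of $\G(A^{(n)})$, over all $n$. It is finite \cite{SS}, and it governs the growth of $\G(A^{(n)})$ with $n$. It is the exponent in the first polynomial time algorithm for $n$-fold integer programming \cite{DHOW}, and it enters the constant factor of the later cubic time algorithm \cite{HOR}. The Graver complexity $g(G)$ of a graph or digraph is that of its incidence matrix.

Every bounded integer program can be written as an $n$-fold program over some $K_{3,m}$ \cite{DO}. Berstein and Onn \cite{BO} proved the following bound, and offered it as evidence that integer programming is intractable.

\begin{proposition}\label{BO}
For $m\geq4$ we have $g(K_{3,m})\geq 17\cdot 2^{m-3}-7$.
\end{proposition}

They also proposed the study of $g(G)$ for general graphs and digraphs, a proposal repeated in \cite{HOW}. Later lower bounds stayed with complete bipartite graphs and other iterated products. Finhold and Hemmecke \cite{FH} improved the constant in Proposition \ref{BO} and treated matrices of the form $A^{(m)}$. Kudo and Takemura \cite{KT} obtained $g(K_{l,m})=\Omega((l-1)^m)$ for fixed $l$. General upper bounds, such as that of \cite{OTV}, depend only on the size and the entries of the matrix. We know of no earlier criterion that decides which graphs or matrices have large Graver complexity.

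A {\em circuit} of $A$ is a nonzero integer kernel vector with minimal support and coprime entries. Call $A$ {\em connected} if any two of its columns lie in the support of a common circuit. After discarding the columns that lie in no circuit, every matrix splits into connected {\em components}, and $g(A)$ is the largest Graver complexity of a component. Put
$$V\,:=\,\{x\in\Q^E:Ax=0\}\,,\qquad V_F\,:=\,\{x\in V:x_f=0\mbox{ for all }f\in F\}\ .$$
Call $F\subseteq E$ a {\em matching set} if there are positive weights $\omega_f$, $f\in F$, such that every $x\in\G(A)$ has at most two nonzero entries in $F$, and $\omega_e|x_e|=\omega_f|x_f|$ whenever it has two, at $e$ and $f$. View $\G(A)$ as a matrix whose columns are its elements. Then $F$ is a matching set when the rows in $F$ form, up to scaling of rows and columns, the incidence matrix of a bidirected graph. The {\em matching defect} of a connected matrix is
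$$\delta(A)\ :=\ \min\,\{\dim V_F\ :\ F\mbox{ is a matching set}\}\ .$$
For a general matrix it is the largest matching defect of a component. Finally, let $\Delta$ be the largest absolute value of an entry of $\G(A)$. Logarithms are to base $2$. Our main result is the following.

\begin{theorem}\label{Main}
Every integer matrix $A$ with $t$ linearly dependent columns satisfies
$$\frac{\delta(A)}{500\,\Delta^5}\ \leq\ \log g(A)\ \leq\ 9\,\Delta^2\,(\delta(A)+1)\,\log(2t)\ .$$
\end{theorem}

We have $\Delta=1$ for totally unimodular matrices, and $\Delta\leq2$ for incidence matrices of undirected graphs, see \cite{Stu,RTT}. So Theorem \ref{Main} gives $2^{\Omega(\delta)}\leq g\leq(2t)^{O(\delta+1)}$, with absolute constants, for all of these. In the totally unimodular case the same bounds hold for the Gr\"obner complexity, which then equals the Graver complexity \cite{HN}. Both bounds are attained up to the constant in the exponent, see Section \ref{Examples}. The theorem does not improve the numerical bounds for $K_{3,m}$. It shows that the exponential growth found there occurs whenever the matching defect is large.

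For digraphs the definition is simple. The Graver basis consists of the cycles of the underlying graph, and the components are its $2$-connected blocks. Within a block, $\delta$ is the least cycle rank left after deleting a set of arcs no three of which lie on a common cycle. Bipartite graphs are included, by orienting all edges from one side to the other.

\begin{theorem}\label{Digraphs}
\begin{enumerate}
\item If the underlying graph of the digraph $G$ is simple and $3$-connected, with $v$ vertices, $t$ edges and maximum degree $D$, then $\delta(G)=t-v-D+2$.
\item Let $\K$ be a minor-closed class of digraphs. If $\delta$ is bounded on $\K$, then $g(G)$ is bounded on $\K$ by a polynomial in the number of arcs. Otherwise $\K$ contains, for every $k$, a digraph with $O(k)$ arcs and $g(G)\geq 2^k$.
\end{enumerate}
\end{theorem}

The {\em bounded transshipment problem} over a digraph with incidence matrix $A$ is to decide, given $n$ and integer vectors $a,u$ in binary, whether $A^{(n)}x=a$, $0\leq x\leq u$ has an integer solution. Our last result turns large Graver complexity from evidence of hardness into a proof of it.

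\begin{theorem}\label{Complexity}
\begin{enumerate}
\item There are a constant $\epsilon>0$ and a polynomial time algorithm that, given a digraph $G$ and a subset sum instance with at most $\epsilon\sqrt{\delta(G)}$ bits, computes an equivalent instance of the bounded transshipment problem over $G$.
\item For every fixed $h$, the bounded transshipment problem over simple $3$-connected digraphs with $\delta(G)\leq h$ is solvable in randomized polynomial time.
\end{enumerate}
\end{theorem}

Suppose that a digraph with $t\geq k$ arcs and $g(G)\geq2^{t^\eta}$ can be constructed in time polynomial in $k$, for some fixed $\eta>0$. By Theorems \ref{Main} and \ref{Complexity}, the problem over these digraphs is NP-hard. Likewise, over a minor-closed class on which $g$ is not polynomially bounded, the problem has no polynomial time algorithm unless ${\rm NP}\subseteq{\rm P/poly}$. Here the digraphs of Theorem \ref{Digraphs} serve as advice. The proof also approximates $\log g(G)$ within a factor $O(\log t)$ in polynomial time.

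Two questions remain open. We do not know whether part 2 of Theorem \ref{Complexity} holds without $3$-connectivity. Nor do we know whether the lower bound of Theorem \ref{Main} holds with a constant independent of $\Delta$.

\section{Proof}

We use the following description of the Graver complexity, due to Santos and Sturmfels \cite{SS}. Since $\G(A)=-\G(A)$, it shows in particular that $g(A)\geq2$.

\begin{proposition}\label{SS}
For every $A$, the number $g(A)$ is the largest $1$-norm of an element of $\G(\G(A))$.
\end{proposition}

The next facts are standard, see \cite[Chapter 4]{Stu}.

\begin{proposition}\label{Standard}
Every circuit belongs to the Graver basis. Every integer kernel vector $x$ is a conformal sum of Graver elements, that is, a sum of Graver elements $v\sqsubseteq x$. If a matrix has $N$ columns and its circuits have $1$-norm at most $\kappa$, then its Graver elements have $1$-norm at most $N\kappa$.
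\end{proposition}

Berstein and Onn derive their bound from a linear relation on circuits. We use the dual form of that argument.

\begin{proposition}\label{Functional}
Let $y:V\to\Q$ be a linear functional whose kernel is spanned by elements of $\G(A)$. Then $g(A)\geq|y(u)/y(v)|$ for all $u,v\in\G(A)$ with $y(v)\neq0$.
\end{proposition}
\pf{Proof}
We may assume $u\neq v$ and $y(u)\neq0$. Choose a basis of the kernel of $y$ in $\G(A)$. This basis together with $u,v$ satisfies exactly one linear relation up to scaling. The relation is given by a circuit $h$ of the matrix $\G(A)$, and $h_u\neq0$. Applying $y$ gives $h_uy(u)+h_vy(v)=0$, so $\|h\|_1\geq|h_v|\geq|y(u)/y(v)|$. Now apply Propositions \ref{SS} and \ref{Standard}. \qed

We fix some notation. Put $L:=V\cap\Z^E$. We say that a vector meets or contains a set if its support does. Given $F\subseteq E$, the {\em trace} of $x$ is $\supp(x)\cap F$. Call $F$ {\em linked} if each of its subsets of size one or two is the trace of a circuit. We then fix circuits $c^f$ and $c^{ef}=c^{fe}$ with traces $\{f\}$ and $\{e,f\}$.

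For a linked set $F$ we build functionals
$$y(x)\ =\ \sum_{f\in F}y_f\,\omega_f\,x_f\ ,$$
where the nonzero weights $\omega_f$ equal $1$ unless stated otherwise. We put $y_p:=1$ for one {\em seed} $p\in F$, and give values to the other elements of $F$ one at a time. Suppose that $w\in V$ has $w_f\neq0$, and that all other elements of its trace already have values. To {\em assign $f$ by $w$} is to choose $y_f$ so that $y(w)=0$. Assigning $f$ by $c^f$ sets $y_f$ to zero. Assigning $f$ by $c^{ef}$ is called {\em linking $f$ to $e$}.

On $F$, the $|F|-1$ vectors used form a triangular system. So together with $V_F$ they span the kernel of $y$. As $V_F$ is spanned by circuits, Proposition \ref{Functional} applies whenever the span of the vectors used is spanned by Graver elements.

The following example shows the mechanism behind the lower bound.

\begin{example}\rm\label{Doubled}{\bf (The doubled cycle).}\ \
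Double every arc of a directed cycle of length $m=3k+1$, and let $F=\{1,\dots,m\}$ contain one arc of each pair. Every $0,1$ vector is the restriction to $F$ of a cycle, so $F$ is linked, and we may choose the $c^{ef}$ so that linking reverses the sign of a value. Take the seed $1$, link $2$ and $3$ to $1$, and assign $4$ by the cycle with trace $\{2,3,4\}$. This gives $y_4=2$. Repeating from $4$ gives $y_7=4$, and finally $y_m=2^k$. Hence the Graver complexity is at least $2^k$.
\end{example}

We have to find such a mechanism in every matrix of large matching defect. The first step is to choose $F$. For $H\subseteq E$ let $V(H)$ be the space of vectors in $V$ supported in $H$, and call its dimension the {\em nullity} of $H$. Call $H$ {\em connected} if it is nonempty and any two of its elements, distinct or not, lie on a circuit in $V(H)$. The union of two intersecting connected sets is connected \cite[Chapter 4]{Oxl}. Let $H$ be connected of nullity $\nu\geq2$. An {\em ear} of $H$ is a set $S\subset H$ such that $H\setminus S$ is connected of nullity $\nu-1$.

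The next lemma belongs to the classical theory of connected matroids, due to Tutte, Murty and Oxley, see \cite{Oxl}. We include a proof.

\begin{lemma}\label{Ears}
Let $H$ be connected of nullity $\nu\geq2$.
\begin{enumerate}
\item If $H'\subset H$ is connected and $e\in H\setminus H'$, then $H'\cup\{e\}$ lies in a connected set $H''\subseteq H$ whose nullity exceeds that of $H'$ by one.
\item A vector of $V(H)$ that meets an ear contains it. No nonzero vector of $V(H)$ is supported in an ear. Distinct ears are disjoint, and there are at least $\nu$ ears.
\end{enumerate}
\end{lemma}
\pf{Proof}
1. Among the circuits in $V(H)$ that contain $e$ and meet $H'$, choose $x$ with $X:=\supp(x)\setminus H'$ minimal. The set $H'':=H'\cup X$ is connected, and has larger nullity than $H'$. Suppose that the nullity grows by two or more. Then some $z\in V(H'')$ has $z_e\neq0$ and vanishes at another element of $X$. Take a circuit through $e$ within the support of $z$. It meets $H'$, since otherwise its support is a proper subset of $\supp(x)$. This contradicts the choice of $x$.

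2. Let $S$ be an ear. Then $V(H\setminus S)$ is a hyperplane of $V(H)$, and it is the zero set of each coordinate in $S$. This gives the first claim. The hyperplane determines $H\setminus S$ as the union of the supports of its vectors, so distinct ears are disjoint. If a nonzero $z\in V(H)$ were supported in $S$, then $V(H)=V(H\setminus S)\oplus\Q z$, and no circuit in $V(H)$ would meet both $S$ and $H\setminus S$. This is impossible.

Now let $x\in V(H)$ be a circuit. Choose a maximal connected $H'\subseteq H$ with $x\notin V(H')$. One exists since $V(H)$ contains a circuit with a different support. For each $e\in H\setminus H'$, the set $H''$ of part 1 satisfies $V(H'')=V(H')+\Q x$ by maximality, so $x_e\neq0$. Hence $H=H'\cup\supp(x)=H''$, and $H\setminus H'$ is an ear that meets $x$. So every circuit in $V(H)$ meets an ear. With fewer than $\nu$ ears, some nonzero vector of $V(H)$, and thus some circuit, would vanish on all of them. \qed

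\begin{lemma}\label{Linked}
Let $A$ be connected. There is a linked set $F$ such that, with $\nu:=\dim V_F$, there are $\lfloor\nu/2\rfloor$ circuits whose traces are pairwise disjoint and have three elements each.
\end{lemma}
\pf{Proof}
Let $H(F)$ be the union of the supports of the vectors in $V_F$. Call $F$ {\em good} if $H(F)$ is connected and, for each $f\in F$, the set $H(F\setminus\{f\})$ is connected and contains $f$. The empty set is good. Choose a good $F$ that does not stay good when any element is added, and put $H:=H(F)$, so that $V(H)=V_F$.

Each $\{f\}\subseteq F$ is the trace of a circuit. For distinct $e,f\in F$, the union of $H(F\setminus\{e\})$ and $H(F\setminus\{f\})$ is connected, since both contain $H$. It meets $F$ exactly in $\{e,f\}$, so it contains a circuit with this trace. Thus $F$ is linked. We may now assume $\nu\geq2$.

Fix an ear $S$ of $H$. Call a circuit {\em local to $S$} if its trace is a single element and it does not meet $H\setminus S$. A local circuit $c$ with trace $\{f\}$ meets $S$. Otherwise $V_{F\setminus\{f\}}=V_F\oplus\Q c$ with disjoint supports, and $H(F\setminus\{f\})$ would not be connected.

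We claim that for each $e\in S$ some local circuit vanishes at $e$. Put $F':=F\cup\{e\}$. Then $H(F')=H\setminus S$ and $H(F'\setminus\{e\})=H$ are connected. Let $f\in F$. Subtracting from $c^f$ a suitable vector of $V(H)$, and passing to a circuit through $f$, we obtain a circuit $c$ with trace $\{f\}$ and $c_e=0$. We have
$$H(F'\setminus\{f\})\ =\ (H\setminus S)\cup\supp(c)\ .$$
This set contains $f$, and it is connected if $c$ meets $H\setminus S$. Since $F'$ is not good, $c$ is local for some $f$. This proves the claim.

Choose a local circuit $c_S$ whose intersection with $S$ is minimal, and an element $e_S$ of this intersection. Choose a local circuit $c'_S$ that vanishes at $e_S$. By minimality there is $e'_S\in S$ at which $c'_S$ is nonzero and $c_S$ is zero.

The circuits $c_S,c'_S$, over all ears $S$, have distinct traces. Indeed, two circuits with the same one-element trace have, after scaling, a difference in $V(H)$. For $c_S$ and $c'_S$ this difference would be nonzero and supported in $S$. For one of $c_S,c'_S$ and a circuit local to another ear, it would vanish at exactly one of $e_S,e'_S$. Both contradict Lemma \ref{Ears}.

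Arrange the ears in at least $\lfloor\nu/2\rfloor$ disjoint pairs. For a pair $S,T$ take a circuit $z\in V(H)$ that meets both, and hence contains both. There are unique nonzero $\alpha,\alpha',\beta$ for which
$$x\ :=\ z-\alpha c_S-\alpha'c'_S-\beta c_T$$
vanishes at $e_S,e'_S,e_T$. The trace of $x$ consists of the traces of the three local circuits. Let $x'\in V$ be supported in $\supp(x)$. Subtracting multiples of these three circuits from $x'$ leaves a vector of $V(H)$ supported in $\supp(z)\cup S\cup T=\supp(z)$, that is, a multiple of $z$. Since $x'$ vanishes at $e_S,e'_S,e_T$, it is a multiple of $x$. So $x$ is a multiple of a circuit, as required. \qed

Next we normalize the links. Let $F$ be linked, and put $\theta:=1+\Delta^{-3}$. With unit weights, linking $f$ to $e$ gives $y_f=\gamma_{ef}y_e$, where $\gamma_{ef}:=-c^{ef}_e/c^{ef}_f=1/\gamma_{fe}$. A {\em triangle} is a set $\{e,f,h\}\subseteq F$ of size three. Its {\em gain} is $\gamma_{ef}\gamma_{fh}\gamma_{he}$, defined up to inversion. The triangle is {\em balanced} if its gain is $\pm1$, and {\em negative} if its gain is $-1$.

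\begin{lemma}\label{Triangles}
If $F$ contains $a$ disjoint unbalanced triangles, then $a\leq2\Delta^3\log g(A)$.
\end{lemma}
\pf{Proof}
Let the triangles be $\{e_i,f_i,h_i\}$. Take the seed $e_1$ and link along the route $e_1,f_1,e_2,f_2,\dots,f_a$. In each triangle we may go from $e_i$ to $f_i$ directly or through $h_i$. Set all unused elements to zero. The two options differ by the gain, which is a quotient of integers of absolute value at most $\Delta^3$. So one option exceeds the other in absolute value by a factor of at least $\theta$. Let $y$ always take the larger option and $y'$ the smaller. With $u:=c^{f_a}$ and $v:=c^{e_1}$, Proposition \ref{Functional} gives
$$g(A)^2\ \geq\ \left|\frac{y(u)}{y(v)}\right|\cdot\left|\frac{y'(v)}{y'(u)}\right|\ \geq\ \theta^a\ .$$
The claim follows since $\log(1+r)\geq r$ for $0\leq r\leq1$. \qed

Call $R\subseteq F$ {\em balanced} if all its triangles are balanced. Then there are positive weights with $|\gamma_{ef}|=\omega_f/\omega_e$ for all distinct $e,f\in R$. With these weights, linking within $R$ gives $y_f=\sigma_{ef}y_e$, where $\sigma_{ef}$ is the sign of $\gamma_{ef}$. Call a vector $x$ {\em wild} on a set $Q\subseteq R$ if it has at least three nonzero entries in $Q$, or exactly two, at $e$ and $f$, with $\omega_e|x_e|\neq\omega_f|x_f|$.

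A {\em chain} in $R$ is a sequence of {\em steps} $(Q_j,w^j)$. The {\em cells} $Q_j$ are disjoint nonempty subsets of $R$. The vector $w^j\in L$ is nonzero throughout $Q_j$ and vanishes on all later cells. It is unrestricted elsewhere. Each step is declared to be of one of two kinds.
\begin{itemize}
\item In a {\em closing} step, $w^j\in\G(A)$.
\item In a {\em wild} step, either $w^j\in\G(A)$ is wild on $Q_j$, or $|Q_j|\geq3$ and $w^j$ is an element of $\G(A)$ minus the vector of a closing step.
\end{itemize}

\begin{lemma}\label{Growth}
If a balanced subset of a linked set has a chain with $m$ wild steps, then $m\leq57\Delta^4\log g(A)$.
\end{lemma}
\pf{Proof}
We may assume $m\geq10$. Put $k:=\lfloor(m-2)/8\rfloor$. We first select $k+1$ wild steps, together with a way to {\em copy} a value, with its sign, from one of their cells to a later one. Consider the cells of the wild steps that follow the first $k+1$ wild steps. There are at least $7k+1$ of them. Take a maximal family of disjoint negative triangles in their union.

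Suppose that the family has at least $2k$ members. Then select the first $k+1$ wild steps. To copy the value of $u$ to $i$, take a fresh triangle $\{e,f,h\}$ of the family, and link along $u,e,f,i$ or along $u,e,h,f,i$. The two routes give opposite signs, so one of them gives $y_i=y_u$. The vectors of the selected steps vanish on these triangles.

Otherwise the family meets at most $6k$ cells. Select $k+1$ of the remaining steps among those considered. The union of their cells has no negative triangle. So after changing the signs of some weights, all links within this union have sign $+1$, and linking is copying.

We now build $y$. Set the elements of $F$ outside the cells to zero, and go through the steps in order. At a closing step, set all but one element of the cell to zero, and assign the last by $w^j$. At a wild step that was not selected, set to zero the elements of the cell that have no value yet. At the first selected step, make one element the seed $p$ and set the others to zero. We thus have two elements whose values differ by $1$.

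Consider a later selected step $(Q,w)$, and suppose that $u,u'$ are elements of earlier selected cells with $y_u-y_{u'}=\rho>0$. Choose $o\in Q$ minimizing $|\omega_ow_o|$. Let $I$ consist of two other elements of $Q$, or of the only other element if $|Q|=2$. Then
$$\sum_{i\in I}|\omega_iw_i|\ \geq\ \theta\,|\omega_ow_o|\ .$$
For $|I|=2$ this holds since $\theta\leq2$. For $|I|=1$ the ratio $|\omega_iw_i|/|\omega_ow_o|$ exceeds $1$ and is a quotient of positive integers not exceeding $\Delta^2$.

Copy to each $i\in I$ one of the values $y_u,y_{u'}$. Set the rest of $Q\setminus\{o\}$ to zero, and assign $o$ by $w$. The contribution to $y(w)$ from outside $Q$ does not depend on these choices. Hence two of the choices give values of $y_o$ that differ by at least $\theta\rho$. One of them is at distance at least $\theta\rho/2$ from the midpoint of $y_u$ and $y_{u'}$, and so at distance at least $(1+\theta)\rho/2$ from one of $y_u,y_{u'}$. Make this choice, and continue with the new pair of elements.

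We make at most $2k$ copies, and in the end some $f$ has $|y_f|\geq\frac12\left(\frac{1+\theta}{2}\right)^k$. The vectors of all closing steps were used, so the span of the vectors used is spanned by Graver elements. Proposition \ref{Functional} gives
$$g(A)\ \geq\ \left|\frac{y(c^f)}{y(c^p)}\right|\ \geq\ \frac{|y_f|}{\Delta^2}\ \geq\ \frac{1}{2\Delta^2}\left(1+\frac{1}{2\Delta^3}\right)^k\ .$$
As $\log(2\Delta^2)\leq2\Delta$ and $\log g(A)\geq1$, we obtain $k\leq6\Delta^4\log g(A)$. Finally, $m\leq8k+9$. \qed

The last lemma produces a chain. The exchange argument in its proof is the one behind Pottier's completion criterion for Graver bases \cite{Pot}.

\begin{lemma}\label{Chain}
Every balanced subset $R$ of a linked set has a chain, with $m\geq0$ wild steps say, whose cells cover at most $6\Delta m$ elements and leave a matching set uncovered.
\end{lemma}
\pf{Proof}
We use induction on $|R|$, keeping the weights fixed. If no Graver element is wild on $R$, then $R$ is a matching set and the empty chain will do. Otherwise choose $x\in\G(A)$ wild on $R$ with $X:=\supp(x)\cap R$ minimal. Let $L_X$ be the lattice of vectors in $L$ that vanish on $R\setminus X$. It suffices to find a chain with vectors in $L_X$ whose cells partition $X$, and which has at least $|X|/(6\Delta)$ wild steps. We can then append a chain in $R\setminus X$. If $|X|\leq4$, take the single wild step $(X,x)$. So assume $|X|\geq5$.

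Call a Graver element in $L_X$ {\em short} if it has at most two nonzero entries in $X$. By minimality, every other Graver element in $L_X$ is nonzero throughout $X$. So a vector of $L_X$ with a zero entry in $X$ is a conformal sum of short elements. Let $L'$ be the lattice generated by the short elements.

We claim that $x\notin L'$. Otherwise write $x=\sum v^i$ with short $v^i$ and $\sum\|v^i\|_1$ as small as possible. Suppose that $v^i$ and $v^j$ have opposite signs in some coordinate. Their sum has at most four nonzero entries in $X$, so it is a conformal sum of short elements, of smaller total norm. This is impossible. So $x=\sum v^i$ is a conformal sum, which contradicts $x\in\G(A)$.

Fix $q\in X$. Let $\xi$ be the least positive entry at $q$ of a vector in $L_X$, and put $\X:=\{z\in L_X:z_q=\xi\}$. Any $z\in\X$, together with the vectors of $L_X$ that vanish at $q$, generates $L_X$. Those vectors lie in $L'$, and $L'\neq L_X$, so $z\notin L'$. Therefore every $z\in\X$ is nonzero throughout $X$. Also, in a conformal decomposition of $z\in\X$ into Graver elements, some summand $z^*\sqsubseteq z$ lies in $\X$.

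Write $\|z\|_X:=\sum_{f\in X}|z_f|$, and choose $w\in\X\cap\G(A)$ minimizing this quantity over $\X$. For $f\in X\setminus\{q\}$ choose the sign of $c^f$ so that $c^f_fw_f>0$. Since $w-c^f\in\X$, minimality gives $|c^f_f|\geq2|w_f|$. So subtracting $c^f$ reverses the sign of $w_f$, and increases its absolute value by at most $\Delta-2$.

For a three-element set $Y\subseteq X\setminus\{q\}$ put $z:=w-\sum_{f\in Y}c^f\in\X$ and $w^Y:=z^*-w$. We have $z^*\sqsubseteq z$ and
$$\|z^*\|_X\ \geq\ \|w\|_X\ \geq\ \|z\|_X-3(\Delta-2)\ .$$
So $z^*$ differs from $z$ on at most $3(\Delta-2)$ elements of $X$. On $Y$ its signs are opposite to those of $w$. Hence $w^Y$ is nonzero on $Y$, vanishes at $q$, and has at most $3\Delta$ nonzero entries in $X$.

As long as $X\setminus\{q\}$ has three uncovered elements, let $Y$ consist of three of them. Add the wild step with vector $w^Y$, whose cell consists of all uncovered elements of $X$ in the support of $w^Y$. Then add a closing step with vector $w$, whose cell consists of $q$ and the at most two remaining elements. If this gives $m'$ wild steps, then $m'\geq1$ and $|X|\leq3\Delta m'+3\leq6\Delta m'$. \qed

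We can now prove the main theorem. For the upper bound we use Cramer's rule, as in \cite{BO}, but apply it only to the rows outside a matching set. A circuit bound of this kind for matching matrices with additional rows is proved in \cite{LL}.

\medskip
\pf{Proof of Theorem \ref{Main}}
We may assume that $A$ is connected. Write $\delta:=\delta(A)$ and $\ell:=\log g(A)\geq1$.

{\em The lower bound.} Let $F$ and $\nu$ be as in Lemma \ref{Linked}. Remove from $F$ a maximal family of disjoint unbalanced triangles, $a$ in number. The remaining set $R$ is balanced, and $a\leq2\Delta^3\ell$ by Lemma \ref{Triangles}. At least $\lfloor\nu/2\rfloor-3a$ of the circuits of Lemma \ref{Linked} have their traces in $R$, and these form a chain of wild steps. So Lemma \ref{Growth} gives $\nu\leq114\Delta^4\ell+6a+1$.

The chain of Lemma \ref{Chain} has $m\leq57\Delta^4\ell$ wild steps, again by Lemma \ref{Growth}. It leaves a matching set that omits at most $3a+6\Delta m$ elements of $F$. Therefore
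$$\delta\ \leq\ \nu+3a+6\Delta m\ \leq\ (114+1+18+342)\,\Delta^5\ell\ \leq\ 500\,\Delta^5\ell\ .$$

{\em The upper bound.} Now let $F$ be a matching set with $\dim V_F=\delta$. Choose $S\subseteq E$ of size $\delta$ such that every vector of $V$ is determined by its entries in $F\cup S$. This gives
$$|\G(A)|\ \leq\ (2\Delta t+1)^2(2\Delta+1)^\delta\ \leq\ (2t)^{4\Delta(\delta+1)}\ .$$

If $F$ is nonempty, scale the weights so that one of them is $1$. Any two elements of $F$ lie on a common circuit, so each weight is a quotient of positive integers not exceeding $\Delta$. For $x\in\G(A)$ let $\lambda_x$ be the common value of the nonzero numbers $\omega_f|x_f|$ with $f\in F$, or $1$ if there are none. Then $\mu_x:=(\Delta!)^2/\lambda_x$ is a positive integer, at most $M:=\Delta(\Delta!)^2$. Define matrices $P$ and $N$, with columns indexed by $\G(A)$, by
$$P_{f,x}\,:=\,\omega_fx_f/\lambda_x\quad(f\in F)\,,\qquad N_{e,x}\,:=\,\mu_xx_e\quad(e\in S)\ .$$
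Then $\sum_x\mu_xz_xx=0$ holds exactly when $Pz=0$ and $Nz=0$. Each column of $P$ has at most two nonzero entries, and these are $\pm1$. So the circuits of $P$ have entries of absolute value at most $2$ \cite{Zas}, and hence have $1$-norm at most $2(t+1)$.

Let $h$ be a circuit of the matrix $\G(A)$. The vectors in the kernel of $P$ that are supported in $\supp(h)$ form a space of some dimension $j$, on which $N$ has a one-dimensional kernel. So $j\leq\delta+1$. Choose a basis $z^1,\dots,z^j$ of this space consisting of circuits of $P$. The vectors $Nz^i$ have integer entries of absolute value at most $B:=2(t+1)M\Delta$. By Cramer's rule they satisfy a nontrivial relation $\sum\alpha_iNz^i=0$ with integers $|\alpha_i|\leq(tB)^\delta$. With $z:=\sum\alpha_iz^i$, the vector $(\mu_xz_x)$ is a nonzero integer multiple of $h$. As $tB\leq(2t)^{4\Delta^2}$, we get
$$\|h\|_1\ \leq\ M(\delta+1)\cdot2(t+1)\,(tB)^\delta\ \leq\ 2(tB)^{\delta+1}\ \leq\ 2(2t)^{4\Delta^2(\delta+1)}\ .$$
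Propositions \ref{SS} and \ref{Standard} now give $g(A)\leq(2t)^{9\Delta^2(\delta+1)}$. \qed

\section{Proofs for digraphs}

Here $\Delta=1$, circuits are cycles of the underlying graph, and every linked set is balanced with unit weights. We may work within one $2$-connected block $G$. Let $F$, $H$ and $\nu$ be as in Lemma \ref{Linked} and its proof. That proof runs in polynomial time, since a suitable good set can be found greedily.

\begin{lemma}\label{Split}
\begin{enumerate}
\item Let $R\subseteq F$. A cycle with at least two arcs in $R$ is the sum of two cycles whose arcs in $R$ partition its own into two nonempty parts.
\item One can compute in polynomial time a chain in $F$ consisting of $m$ wild steps, whose vectors are cycles and whose cells have three or four elements, such that the uncovered set is a matching set on which all these cycles vanish. In particular, $\delta(G)\leq\nu+4m$.
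\end{enumerate}
\end{lemma}
\pf{Proof}
1. The cycles $c^f$ show that $G-F$ is connected. Removing $R$ cuts the given cycle into at least two paths. A shortest path in $G-R$ between two of them is internally disjoint from the cycle, and splits it as required.

2. Let $R$ be the uncovered part of $F$. A cycle through three given edges can be found in polynomial time if one exists \cite{LR}. If no cycle has three arcs in $R$, stop. Otherwise apply part 1 until we have a cycle with three or four arcs in $R$, and make these arcs the next cell. \qed

By the proof of Theorem \ref{Main}, the number $\nu+4m$ is at most $500\log g(G)$. So it approximates $\log g(G)$ within a factor $O(\log t)$, as stated in the introduction.

\medskip
\pf{Proof of Theorem \ref{Digraphs}}
1. The edges at a vertex of maximum degree form a matching set, and deleting them lowers the cycle rank $t-v+1$ by $D-1\geq2$. We show that no matching set $F'$ lowers it by more. We may assume $|F'|\geq3$.

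Suppose that $F'$ contains adjacent edges $uz$ and $zw$. Add a new edge $uw$ to the $2$-connected graph $G-z$. Every edge of $G-z$ lies on a cycle with the new edge, and hence on a cycle of $G$ with $uz$ and $zw$. So all edges of $F'$ are at $z$, and the claim follows.

Otherwise the edges of $F'$ are independent. Three independent edges of a $3$-connected graph lie on a cycle unless they form a cut \cite[Problem 6.67]{Lov}. So any three edges of $F'$ form a cut. Two such cuts sharing two edges would have a cut of size two as their symmetric difference. Hence $F'$ is a cut of size three, and deleting it lowers the cycle rank by $2$.

2. The first case follows from Theorem \ref{Main}. For the second, put $m:=57k$ and take a block $G\in\K$ with $\delta(G)\geq6m$. We find a subgraph $G'$ of cycle rank at most $6m$ in which the remaining arcs of $F$ are linked and have a chain of $m$ wild steps.

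If $\nu<2m$, then the chain of Lemma \ref{Split} has at least $m$ steps. Delete the arcs of $F$ outside its first $m$ cells.

If $\nu\geq2m$, choose $2m$ ears of $H$. By Lemma \ref{Ears} they lie in a connected set $H_0\subseteq H$ of nullity at most $2m$. Arrange them in $m$ pairs, and carry out the last step in the proof of Lemma \ref{Linked} with each circuit $z$ inside $H_0$. Let $G'$ consist of $H_0$ and the $3m$ local circuits used. Its cycle rank is at most $5m$. The union of $H_0$ with any two of these local circuits is connected, so the remaining arcs of $F$ are linked. The $m$ circuits constructed form the chain.

In both cases Lemma \ref{Growth} gives $g(G')\geq2^k$. Now remove pendant trees and suppress vertices of degree two. This leaves a minor with at most $18m$ arcs. The matrix of cycles loses only zero rows and rows repeated up to sign, so the Graver complexity does not change. \qed

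\pf{Proof of Theorem \ref{Complexity}}
1. We run the following on each block, and use one of largest matching defect $\delta$, or any other on which it succeeds. A {\em clean family} of size $N$ consists of disjoint triples $T_1,\dots,T_N\subseteq F$ and vectors $w^1,\dots,w^N\in L$ with two properties. First, $w^i$ is $\pm1$ on $T_i$ and zero on the other triples. Second, the lattice generated by the $w^i$ is also generated by $N$ given cycles. We first find a clean family of size $\Omega(\sqrt\delta)$. By choosing $\epsilon$ small we may assume that $\delta$ is large.

If $\nu\geq\delta/2$, the circuits of Lemma \ref{Linked} form such a family. Otherwise the chain of Lemma \ref{Split} has $m\geq\delta/8$ steps. Let $\tau$ be the largest size of the trace of one of its cycles. Repeatedly keep the last available step, and discard the at most $\tau$ earlier steps whose cells its cycle meets. Taking three elements from each cell kept gives a clean family of size at least $m/(\tau+1)$.

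Alternatively, split a cycle with trace of size $\tau$ repeatedly, by Lemma \ref{Split} with $R=F$. This gives a binary tree of cycles whose leaves have one-element traces. Repeatedly pick a lowest node with at least three unmarked elements in its trace, and mark these. There are at most four of them, since each child has at most two. Let $w^i$ be the cycle at this node minus the cycles at the highest previously picked nodes below it. The trace of $w^i$ is the set just marked. The $w^i$ generate the same lattice as the picked cycles, so we obtain a clean family of size at least $(\tau-2)/4$. The larger of the two families has size $\Omega(\sqrt m)$.

Let the subset sum instance consist of positive integers $\alpha_1,\dots,\alpha_r$ and a positive target $\beta$, with $b$ bits in total. For small $\epsilon$ we have $N\geq6b+1$. We build a functional $y$ that takes all the $\alpha_i$ among its values. Choose weights $\pm1$ so that $y(w^i)$ is the sum of the three values on $T_i$, and set the elements outside the triples to zero. Linking then gives $y_f=\sigma_{ef}y_e$ for certain signs $\sigma_{ef}$. In $T_1$ take the seed $p$, set a second element to zero, and assign the third by $w^1$.

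One fresh triple lets us give a new element $i$ the value $-y_u$, for any $u$ that has a value. Indeed, two elements $e,f$ of the triple have $\sigma_{ei}=\sigma_{fi}$. Link $e$ to $u$, set the third element to zero, and assign $f$ by the vector of the triple, so that $y_f=-y_e$. Then link $i$ to whichever of $e,f$ gives the required sign.

Three fresh triples therefore perform an addition. Give the values $-y_u$ and $-y_{u'}$ to two elements of one triple, and assign its last element by its vector. With at most $2b$ additions we obtain elements $f_1,\dots,f_r$ with $y_{f_i}=\alpha_i$. In each unused triple, set two elements to zero and assign the third by its vector.

The vectors used, together with $c^p$, restrict on $F$ to a triangular matrix with diagonal entries $\pm1$. So the vectors used, together with the fundamental cycles of $G-F$, form a basis of the lattice $\{x\in L:y(x)=0\}$. All the $w^i$ were used, and we replace them by the $N$ given cycles. This yields a basis $z^1,\dots,z^s$ of that lattice consisting of cycles. Choose signs so that $y(c^p)=1$ and $y(c^{f_i})=\alpha_i$, and consider the integer system
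$$\sum_{i=1}^r\lambda_ic^{f_i}+\sum_{j=1}^s\mu_jz^j\ =\ \beta c^p\,,\qquad\lambda_i\in\{0,1\}\,,\quad|\mu_j|\leq t!\,(\beta+r)\ .$$
Applying $y$ shows that any solution has $\sum\lambda_i\alpha_i=\beta$. Conversely, if this equation holds, then suitable integers $\mu_j$ exist, and they obey the bound by Cramer's rule. Each summand ranges exactly over the integer circulations in a box that forces zero flow outside its cycle. Make each summand a commodity, and translate its lower bounds to zero. This gives the required instance.

2. Lassota and Ligthart \cite{LL} prove that, for fixed $h$, the following integer programs are solvable in randomized polynomial time: those with bounded variables and a $0,\pm1$ matrix which, after deleting $h$ rows, has at most two nonzero entries in each column.

Let $z$ be a vertex of maximum degree, and let $T$ be a spanning tree of $G-z$. By Theorem \ref{Digraphs}, exactly $\delta(G)$ arcs of $G-z$ lie outside $T$. First check that $A^{(n)}x=a$ has a rational solution. We may then drop the conservation equation at $z$ for every commodity, and the equations $\sum_kx^k_e=a^0_e$ for $e\in T$, since these rows are combinations of the others. If we also delete the equations $\sum_kx^k_e=a^0_e$ for the $\delta(G)$ other arcs of $G-z$, every variable occurs in exactly two rows. So the cited theorem applies. \qed

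\section{Examples}\label{Examples}

We end with some values of the matching defect, including examples showing that both bounds of Theorem \ref{Main} are attained.

By Theorem \ref{Digraphs}, every orientation of a wheel has $\delta=1$, so its Graver complexity is polynomial in its size. In contrast, every orientation of a simple cubic $3$-connected graph on $v$ vertices has $\delta=v/2-1$, so its Graver complexity is at least $2^{(v-2)/1000}$.

For $3\leq l\leq m$ we obtain $\delta(K_{l,m})=(l-2)(m-1)$. In particular $\delta(K_{3,m})=m-1$. Since $g(K_{3,m})=O(m^46^m)$ by \cite{BO}, here $\log g=\Theta(\delta)$, and the lower bound is attained.

Finally, consider the doubled cycle of Example \ref{Doubled}, which has $t=2m$ and $\delta\leq m+1$. Alon and Vu \cite{AV} construct invertible $0,1$ matrices of order $m$ whose inverses have an entry of absolute value $m^{m/2-o(m)}$. The columns of such a matrix are restrictions to $F$ of cycles. The row of the inverse containing that entry defines a functional $y$ which is $1$ on one of these cycles and zero on the others. The entry itself is $y(c^f)$ for some $f$. Proposition \ref{Functional} gives $g\geq m^{m/2-o(m)}$. So here $\log g=\Theta(\delta\log t)$, and the upper bound is attained.

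\begin{thebibliography}{99}

\bibitem{AV} N. Alon and V. H. Vu, Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs, {\em J. Combin. Theory Ser. A} 79 (1997) 133--160.

\bibitem{BO} Y. Berstein and S. Onn, The Graver complexity of integer programming, {\em Ann. Comb.} 13 (2009) 289--296.

\bibitem{DHOW} J. A. De Loera, R. Hemmecke, S. Onn and R. Weismantel, $N$-fold integer programming, {\em Discrete Optim.} 5 (2008) 231--241.

\bibitem{DO} J. A. De Loera and S. Onn, All linear and integer programs are slim 3-way transportation programs, {\em SIAM J. Optim.} 17 (2006) 806--821.

\bibitem{FH} E. Finhold and R. Hemmecke, Lower bounds on the Graver complexity of $M$-fold matrices, arXiv:1311.3853.

\bibitem{HN} R. Hemmecke and K. A. Nairn, On the Gr\"obner complexity of matrices, {\em J. Pure Appl. Algebra} 213 (2009) 1558--1563.

\bibitem{HOR} R. Hemmecke, S. Onn and L. Romanchuk, $N$-fold integer programming in cubic time, {\em Math. Program.} 137 (2013) 325--341.

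\bibitem{HOW} R. Hemmecke, S. Onn and R. Weismantel, Multicommodity flow in polynomial time, arXiv:0906.5106.

\bibitem{KT} T. Kudo and A. Takemura, A lower bound for the Graver complexity of the incidence matrix of a complete bipartite graph, arXiv:1102.4674.

\bibitem{LR} A. S. LaPaugh and R. L. Rivest, The subgraph homeomorphism problem, {\em J. Comput. System Sci.} 20 (1980) 133--149.

\bibitem{LL} A. Lassota and K. Ligthart, Parameterized algorithms for matching integer programs with additional rows and columns, ICALP 2025, arXiv:2503.05548.

\bibitem{Lov} L. Lov\'asz, {\em Combinatorial Problems and Exercises}, North-Holland, 1979.

\bibitem{OTV} S. Onn, A. Thoma and M. Vladoiu, Asymptotic behavior of Markov complexity of matrices, arXiv:2210.01686.

\bibitem{Oxl} J. Oxley, {\em Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{Pot} L. Pottier, The Euclidean algorithm in dimension $n$, {\em Proc. ISSAC} 1996, 40--42.

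\bibitem{RTT} E. Reyes, C. Tatakis and A. Thoma, Minimal generators of toric ideals of graphs, {\em Adv. in Appl. Math.} 48 (2012) 64--78.

\bibitem{SS} F. Santos and B. Sturmfels, Higher Lawrence configurations, {\em J. Combin. Theory Ser. A} 103 (2003) 151--164.

\bibitem{Stu} B. Sturmfels, {\em Gr\"obner Bases and Convex Polytopes}, American Mathematical Society, 1996.

\bibitem{Zas} T. Zaslavsky, Signed graphs, {\em Discrete Appl. Math.} 4 (1982) 47--74.

\end{thebibliography}

\end{document}
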